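\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\ptr}{\mathbf{s}}
\newcommand{\tv}[1]{\left\| #1 \right\|_{\mathsf{TV}}}

\title{Tight Bounds on the Advantage of Adaptivity\\ for Cell-Probe Sampling}
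\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $N$, we give an explicit distribution over $\bin^N$ that is sampled exactly with two adaptive probes to uniform cells from $[N]$, and has total variation distance $1-2^{-\Omega(N/d)}$ from every sampler making $d\le cN/\log N$ non-adaptive probes. This $2$-vs-$\Omega(N/\log N)$ separation is optimal up to the constant $c>0$. It improves both the locality and the error in the $2$-vs-$N/\log^{O(1)}N$ separation of Byramji, Kane, Morris, and Ostuni (2026).

More generally, for every alphabet size $q$ and every $k\ge2$, we show that the worst-case cost of making a $k$-probe sampler non-adaptive is $\Theta(\min\{q^{k-1},\lceil N/\log q\rceil\})$ probes. We also show that no two-probe distribution achieves the optimal locality together with distance $1-2^{-\Omega(N)}$.
\end{abstract}

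\section{Introduction}

The complexity of sampling, whose systematic study goes back to Viola \cite{Vio12}, concerns the distributions that weak devices can generate from uniform randomness. In the \emph{cell-probe} model, the randomness sits in cells holding independent uniform symbols from $[q]=\{1,\dots,q\}$, and each of the $N$ output bits inspects only a few cells. The standard choice is $q=N$. An \emph{adaptive} sampler picks each address after seeing the earlier answers. A \emph{non-adaptive} sampler with $d$ probes is a \emph{$d$-local} function $f\colon[q]^m\to\bin^N$, meaning that each output bit depends on at most $d$ cells. We write $f(\Ub_{[q]}^m)$ for its output distribution and study the following question.
\begin{center}
\emph{How many non-adaptive probes does it take to replace $k$ adaptive ones?}
\end{center}

Viola \cite{Vio20,Vio23} asked whether there is any asymptotic gap. For $q=N$, Yu and Zhan \cite{YZ24} proved a gap of $2$ versus $\Omega(\log N/\log\log N)$. Alekseev, G\"o\"os, Myasnikov, Riazanov, and Sokolov \cite{AGMRS26} obtained $(\log N)^{O(1)}$ versus $N^{\Omega(1)}$ from random permutations.

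The strongest previous result that we know of, and our starting point, is due to Byramji, Kane, Morris, and Ostuni \cite[Theorem 1.1]{BKMO26}. For infinitely many $N$, they give two distributions with two-probe adaptive samplers. One has distance $1-\exp(-N^{\Omega_\eps(1)})$ from all $N^{1-\eps}$-local samplers. The other has distance $1-\exp(-\Omega(\log^2N))$ from all $(N/\log^CN)$-local samplers. Their proof gives the exponent $\Omega(N^{\eps/6})$ in the first bound and $C=10$ in the second.

We reach the optimal locality, with one distribution that serves all values of $d$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that for every $N\ge2$, some explicit distribution $\Db$ over $\bin^N$ has an exact sampler making two adaptive probes to cells from $[N]$, and satisfies
\[
\tv{f(\Ub_{[N]}^m)-\Db}\ge 1-2^{-cN/d}
\]
for every $1\le d\le cN/\log N$ and every $d$-local $f\colon[N]^m\to\bin^N$.
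\end{theorem}

The exponent is $\Omega(N^\eps)$ at $d=N^{1-\eps}$ and $\Omega(\log^{10}N)$ at $d=N/\log^{10}N$. At the top of the range, the distance is still at least $1-1/N$. We also prove the corresponding bound for every alphabet and every number of probes.

\begin{theorem}\label{thm:general}
There is a constant $c>0$ such that for all integers $N,q,k\ge2$, some distribution $\Db$ over $\bin^N$ has an exact sampler making $k$ adaptive probes to cells from $[q]$, and satisfies
\[
\tv{f(\Ub_{[q]}^m)-\Db}\ge 1-2^{-cN/d}
\]
for every $1\le d\le c\min\{q^{k-1},N/\log q\}$ and every $d$-local $f\colon[q]^m\to\bin^N$. For each fixed $k$, the distribution can be made explicit if $c$ is allowed to depend on $k$.
\end{theorem}

\begin{remark}
The range of $d$ in both theorems is optimal up to the constant $c$.
\begin{itemize}
\item A decision tree of depth $k$ over $[q]$ mentions at most $1+q+\dots+q^{k-1}\le2q^{k-1}$ cells. Reading all of them simulates it exactly.
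\item If all output bits read the same $\lceil 2N/\log q\rceil$ cells, then rounding probabilities brings the sampler within $2^{-N}$ of any target.
\end{itemize}
So at error $1/2$, say, the answer to our question is $\Theta(\min\{q^{k-1},\lceil N/\log q\rceil\})$. For bit probes this reads $\Theta(\min\{2^k,N\})$. The exponent is also optimal for $d=O(1)$, since always printing the most likely string gives distance at most $1-2^{-N}$.
\end{remark}

One might hope to get locality $\Omega(N/\log N)$ and distance $1-2^{-\Omega(N)}$ at once. This is impossible, even at locality $N^{1-o(1)}$.

\begin{theorem}\label{thm:limit}
Let $N$ be sufficiently large and $N^{0.9}\le d\le N/\log N$. If a distribution $\Db$ over $\bin^N$ is sampled with two adaptive probes to cells from $[N]$, then some $d$-local $f$ satisfies
\[
\tv{f(\Ub_{[N]}^m)-\Db}\le 1-2^{-O(N\log(N/d)/\log N)}.
\]
\end{theorem}

We do not determine the best exponent for growing $d$. Also, for unbounded $k$ and small $q$, our construction is probabilistic.

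The distribution of \cite{BKMO26} prints a random string, several random cyclic shifts of it, and the shift amounts. We keep the idea of printing the addresses along with the data. In place of repetition we use a constant-rate code, and we let each pointer select many addresses through an expander walk.

The construction uses absolute constants $\Delta$ and $b$, fixed in Section~\ref{sec:prelim}. For $n=\Delta^\ell$, that section provides expanding permutations $g_1,\dots,g_\Delta$ of $[n]$ and a code $\Enc\colon[n]\to(\bin^b)^\ell$. Throughout, $K=\lceil10^4\log\Delta\rceil$ and $\gamma=1/(600b)$.

\begin{definition}[Distribution $\Pb_{n,q,k}$]\label{def:P}
Let $n=\Delta^\ell\le q^{k-1}$. For a word $\sigma\in[\Delta]^\ell$ and $j\in[\ell]$, put $\pi_{\sigma,j}=g_{\sigma_j}\circ\dots\circ g_{\sigma_1}$. Assign a word $\sigma(i)$ to each $i\in[Kn]$, using every word $K$ times.

The \emph{table entries} $\xb_1,\dots,\xb_n\in[n]$ are uniform elements of $[q]$ reduced modulo $n$. The \emph{pointers} $\ptr_1,\dots,\ptr_{Kn}\in[n]$ are uniform elements of $[q^{k-1}]$ reduced modulo $n$. All are independent. A sample of $\Pb_{n,q,k}$ consists of $\Enc(\xb_1),\dots,\Enc(\xb_n)$ and, for each $i\in[Kn]$, the \emph{row}
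\[
\Enc(\ptr_i),\qquad \Big(\Enc\big(\xb_{\pi_{\sigma(i),j}(\ptr_i)}\big)_j\Big)_{j\in[\ell]}.
\]
We call the last $\ell$ symbols of a row its \emph{lookups}. A sample has $(2K+1)bn\ell=\Theta(n\log n)$ bits.
\end{definition}

\begin{claim}\label{clm:probes}
$\Pb_{n,q,k}$ has an exact sampler making $k$ adaptive probes to cells from $[q]$.
\end{claim}
\begin{proof}
Give each table entry one cell and each pointer $k-1$ cells. A bit of a lookup reads its pointer and then one table entry. Every other bit reads a single pointer or a single entry.
\end{proof}

The lower bound uses only the fact that the table is usually determined, up to a short list, after any fixed small set of output bits is erased.

\begin{definition}[Resilience]\label{def:res}
A distribution $\Pb$ over $\bin^M$ is \emph{$(h,\Gamma)$-resilient} if each $z$ in its support can be assigned a \emph{message} $\phi(z)$ so that the following hold.
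\begin{enumerate}
\item No message has probability more than $2^{-h}$.
\item For every $T\subseteq[M]$ with $|T|\le\gamma M$, we have $\E_{z\sim\Pb}[L_T(z)]\le\Gamma$. Here $L_T(z)$ is the number of distinct messages among the strings in the support that agree with $z$ outside $T$.
\end{enumerate}
\end{definition}

Our technical results are a lower bound for all resilient distributions and two constructions.

\begin{theorem}\label{thm:lb}
Let $\Pb$ be an $(h,\Gamma)$-resilient distribution over $\bin^M$. Let $d,\tau\ge1$ and $q\ge2$ be integers with $d\log(q\Gamma)\le\gamma h/8$. Then every $d$-local $f\colon[q]^m\to\bin^{\tau M}$ satisfies
\[
\tv{f(\Ub_{[q]}^m)-\Pb^\tau}\ge1-2^{-\gamma\tau h/(8d)}.
\]
\end{theorem}

\begin{lemma}\label{lem:A}
For $\ell\ge100$, the distribution $\Pb_{n,q,k}$ is $\big(\frac n2\log\min\{q,n\},\,2\big)$-resilient.
\end{lemma}

This construction has constant rate when $q\ge n^{1/1000}$. The next one covers smaller alphabets and is not needed for Theorem~\ref{thm:main}.

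\begin{lemma}\label{lem:B}
Let $n=\Delta^\ell$ exceed a suitable absolute constant, and suppose $q^{1000}<n\le q^{k-1}$. Then some $(n\log q,\,q^{400})$-resilient distribution on $\Theta(n\log q)$ bits has an exact sampler making $k$ adaptive probes to cells from $[q]$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general} (assuming Theorem~\ref{thm:lb} and Lemmas~\ref{lem:A} and~\ref{lem:B})]
Let $n\le q^{k-1}$ be a power of $\Delta$ that is large enough for both lemmas. Apply Lemma~\ref{lem:A} if $n\le q^{1000}$, and Lemma~\ref{lem:B} otherwise. Either way we obtain an $(h,q^{400})$-resilient $k$-probe distribution $\Pb$ on $M$ bits, where $h$ and $M$ are both $\Theta(n\log\min\{q,n\})$. Fix an absolute constant $C$ such that always $M\le Cn\log\min\{q,n\}$.

Take the largest such $n$ with $Cn\log\min\{q,n\}\le N$. If there is none, then $\min\{q^{k-1},N\}=O(1)$, and the range of $d$ is empty for small $c$. Otherwise, maximality leaves two cases. If $\Delta n>q^{k-1}$, then $q\le n^2$, so $h=\Omega(q^{k-1}\log q)$. If $C\Delta n\log\min\{q,\Delta n\}>N$, then $h=\Omega(N)$. In both cases
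\[
h/\log q=\Omega\big(\min\{q^{k-1},N/\log q\}\big).
\]
Let $\tau=\lfloor N/M\rfloor$, and let $\Db$ be $\Pb^\tau$ padded with zeros to length $N$. Then $\tau h=\Omega(N)$. Discarding the padding cannot increase distance, so Theorem~\ref{thm:lb} gives the bound of Theorem~\ref{thm:general}.

For fixed $k$ we have $\log n\le k\log\min\{q,n\}$, so we may use the explicit distribution $\Pb_{n,q,k}$ in all cases, with constants depending on $k$. Theorem~\ref{thm:main} is the case $k=2$, $q=N$.
\end{proof}

After the preliminaries, Sections~\ref{sec:lb}--\ref{sec:B} prove the three technical results, and Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and hidden constants are absolute unless stated otherwise. A distribution is \emph{explicit} if the addresses and outputs of its adaptive sampler can be computed in time polynomial in $N$ and $\log q$.

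\paragraph{Probability and Entropy.}
We write $\Pb^\tau$ for $\tau$ independent copies of $\Pb$. The \emph{overlap} of distributions $\Fb$ and $\Db$ is $\sum_z\min\{\Fb(z),\Db(z)\}=1-\tv{\Fb-\Db}$. Shannon entropy is denoted by $\Ent$.

\paragraph{Concentration Inequalities.}
Chernoff's bound says that a sum of independent $[0,a]$-valued variables with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/(3a)}$. McDiarmid's inequality concerns a function of $n$ independent variables, each of which can change its value by at most $a$. Such a function deviates from its mean by $\lambda$ or more in a given direction with probability at most $e^{-2\lambda^2/(na^2)}$.

\paragraph{Expanders.}
Kassabov \cite{Kas07} constructed explicit generating sets of bounded size whose Cayley graphs on the symmetric groups $\Sym(n)$ form an expander family. Adding inverses and copies of the identity, and then taking a constant power, gives the following form of his theorem.

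\begin{lemma}[\cite{Kas07}]\label{lem:kas}
There is an even constant $\Delta$ such that for every $n$, there is an explicit multiset $\{g_1,\dots,g_\Delta\}\subseteq\Sym(n)$, closed under inverses, with the following property. The random walk on $\Sym(n)$ that moves from $\rho$ to $g_i\circ\rho$ for a uniform $i$ has all nontrivial eigenvalues at most $0.02$ in absolute value.
\end{lemma}

We need the standard hitting property of expander walks (see \cite{HLW06}).

\begin{lemma}\label{lem:walk}
Let $\rho_0,\dots,\rho_\ell$ be this walk, with $\rho_0$ uniform. Let $J\subseteq[\ell]$, and let $B_j\subseteq\Sym(n)$ have density at most $\beta$ for each $j\in J$. Then $\Pr[\rho_j\in B_j\text{ for all }j\in J]\le(\beta+0.02)^{|J|}$.
\end{lemma}
\begin{proof}
Let $W$ be the transition operator and $\Pi_j$ the projection onto functions supported on $B_j$. For $a\ge1$, the operator $W^a$ is the averaging operator plus an operator of norm at most $0.02$. Hence $\|\Pi_{j'}W^a\Pi_j\|\le\beta+0.02$. Multiplying over consecutive elements of a nonempty $J$ bounds the probability by $\sqrt\beta\,(\beta+0.02)^{|J|-1}\sqrt\beta$.
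\end{proof}

\paragraph{Codes.}
Let $b=\lceil200\log(2\Delta)\rceil$ and $n=\Delta^\ell$. A word in $(\bin^b)^\ell$ agrees in more than $\ell/200$ positions with at most a $2^\ell2^{-b\ell/200}\le1/n$ fraction of all words. So a greedy search finds, in time polynomial in $n$, a map $\Enc\colon[n]\to(\bin^b)^\ell$ in which any two codewords agree in at most $\ell/200$ positions.

\paragraph{Rounding.}
The next lemma is the argument of Beck and Fiala \cite{BF81}, with a linear objective added.

\begin{lemma}\label{lem:round}
Let $(A_{iu})$ be a nonnegative matrix with column sums at most $\theta$, where $\theta>0$. Let $a_u$ be a real number for each column $u$, and let $p\in[0,1]$. Then some set $R$ of columns satisfies
\[
\sum_{u\in R}a_u\ge p\sum_ua_u
\qquad\text{and}\qquad
\sum_{u\in R}A_{iu}\le p\sum_uA_{iu}+\theta\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Start with $v=(p,\dots,p)$. Let $\Phi$ be the current set of coordinates with $0<v_u<1$, and call row $i$ active if $\sum_{u\in\Phi}A_{iu}>\theta$. While $\Phi\ne\emptyset$, there are fewer than $|\Phi|$ active rows, so some nonzero vector supported on $\Phi$ is orthogonal to all of them. Move $v$ along this vector, in a direction that does not decrease $\sum_ua_uv_u$, until another coordinate reaches $0$ or $1$. At the end, $v$ is the indicator of a set $R$. The value $(Av)_i$ is constant while row $i$ is active, and grows by at most $\theta$ afterwards.
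\end{proof}

\section{Proof of Theorem~\ref{thm:lb}}\label{sec:lb}

The idea is to hide a set of input cells that affects few output bits. By resilience, the other cells still nearly determine the message. However, the hidden set can be chosen to carry an $\Omega(1/d)$ share of the information about the message. These two facts are compatible only if the overlap is small.

As in \cite{BKMO26}, we set aside the cells that affect many outputs. Error-correcting codes have been used for sampling lower bounds in \cite{LV12,BIL12} and for succinct data structures in \cite{GM07}. A close relative of our argument is \cite[Proposition 4.1]{FLRS23}, which treats local maps whose image is exactly a good code.

Write $\Fb=f(\Ub_{[q]}^m)$ and $\Db=\Pb^\tau$. We may assume that their overlap is positive, and we denote it by $2^{-r}$. Define a random input $\Yb\in[q]^m$ by
\[
\Pr[\Yb=y]=2^rq^{-m}\min\left\{1,\frac{\Db(f(y))}{\Fb(f(y))}\right\}.
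\]
Then $\Zb=f(\Yb)$ takes the value $z$ with probability $2^r\min\{\Fb(z),\Db(z)\}\le2^r\Db(z)$. Split $\Zb$ into its $\tau$ parts $\Zb^{(1)},\dots,\Zb^{(\tau)}\in\bin^M$, and let $\Xb$ be the tuple of their messages. Our bounds on point probabilities give
\begin{equation}\label{eq:ent}
\Ent(\Yb)\ge m\log q-r,\qquad \Ent(\Xb)\ge\tau h-r.
\end{equation}
Let $A_{iu}$ be the number of bits in part $i$ that depend on cell $u$. For $R\subseteq[m]$, let $\Yb_{-R}$ denote the cells outside $R$.

\begin{claim}\label{clm:upper}
If $\sum_{u\in R}A_{iu}\le\gamma M$ for every $i$, then $\Ent(\Xb\mid\Yb_{-R})\le r+\tau\log\Gamma$.
\end{claim}
\begin{proof}
Let $T_i$ be the set of bits in part $i$ that depend on a cell of $R$, so $|T_i|\le\gamma M$. The value of $\Yb_{-R}$ determines each $\Zb^{(i)}$ outside $T_i$. It therefore determines a list of $\prod_iL_{T_i}(\Zb^{(i)})$ candidates for $\Xb$. By Jensen's inequality and the independence of the parts under $\Db$,
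\[
\Ent(\Xb\mid\Yb_{-R})\le\log\E\Big[\prod_iL_{T_i}(\Zb^{(i)})\Big]
\le\log\Big(2^r\prod_i\E_{z\sim\Pb}[L_{T_i}(z)]\Big)\le r+\tau\log\Gamma.\qedhere
\]
\end{proof}

For the other direction we use the chain rule, as in the proof of Shearer's lemma. Give cell $u$ the value
\[
a_u=\log q-\Ent(\Yb_u\mid\Yb_1,\dots,\Yb_{u-1},\Xb)\in[0,\log q].
\]

\begin{claim}\label{clm:lower}
We have $\sum_ua_u\ge\tau h-r$. Moreover, $\Ent(\Xb\mid\Yb_{-R})\ge\sum_{u\in R}a_u-r$ for every $R\subseteq[m]$.
\end{claim}
\begin{proof}
Since $\Xb$ is a function of $\Yb$,
\[
\sum_ua_u=m\log q-\Ent(\Yb\mid\Xb)=m\log q-\Ent(\Yb)+\Ent(\Xb)\ge\tau h-r.
\]
For the same reason,
\[
\Ent(\Xb\mid\Yb_{-R})=\Ent(\Yb_R\mid\Yb_{-R})-\Ent(\Yb_R\mid\Yb_{-R},\Xb).
\]
The first term is at least $|R|\log q-r$ by \eqref{eq:ent}. Expand the second by the chain rule, in increasing order of $u\in R$. The term for $u$ conditions on $\Xb$ and on all of $\Yb_1,\dots,\Yb_{u-1}$, so it is at most $\log q-a_u$.
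\end{proof}

Put $p=\gamma/(2d)$ and $\theta=\gamma M/2$. Call $u$ \emph{heavy} if $\sum_iA_{iu}>\theta$. Every row of $A$ sums to at most $dM$, so there are at most $\tau dM/\theta=\tau/p$ heavy cells. The other cells thus have total value at least $\tau h-r-(\tau/p)\log q$. Applying Lemma~\ref{lem:round} to them gives a set $R$ with
\[
\sum_{u\in R}a_u\ge p\tau h-r-\tau\log q,
\qquad
\sum_{u\in R}A_{iu}\le pdM+\theta=\gamma M\quad\text{for all }i.
\]
Claims~\ref{clm:upper} and~\ref{clm:lower} now yield $3r\ge p\tau h-\tau\log(q\Gamma)$. By hypothesis, $\log(q\Gamma)\le ph/4$. Hence $r\ge p\tau h/4=\gamma\tau h/(8d)$, which proves Theorem~\ref{thm:lb}.

\section{Proof of Lemma~\ref{lem:A}}\label{sec:A}

The pointers play the role of the control information in the stochastic codes of Guruswami and Smith \cite{GS16}. They scatter the data so that a fixed erasure pattern is unlikely to hide any change to it.

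The message is the table $\xb$. An entry takes each value with probability at most $1/q$ if $q\le n$, and at most $2/n\le n^{-1/2}$ otherwise. This gives the first condition of Definition~\ref{def:res}.

For the second condition, fix a set $T$ of at most $\gamma(2K+1)bn\ell\le Kn\ell/200$ erased bits. Call a row \emph{intact} if at most $\ell/100$ of its bits are erased. At least half of the rows are intact, and the unerased bits of an intact row determine its pointer. Fix the true table $x$. Say that a table $x'$ \emph{survives} if, with the same pointers, $x$ and $x'$ produce the same unerased bits in every intact row. Only surviving tables are counted by $L_T$. We will show that
\begin{equation}\label{eq:survive}
\Pr_{\ptr}[x'\text{ survives}]\le n^{-3r}
\end{equation}
whenever $x'$ differs from $x$ in exactly $r\ge1$ entries. There are at most $n^{2r}$ such tables, so this gives $\E[L_T]\le1+\sum_{r\ge1}n^{-r}\le2$.

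Let $W_j=\{u\in[n]:\Enc(x_u)_j\ne\Enc(x'_u)_j\}$, and call $j$ \emph{rich} if $|W_j|\ge r/2$. The distance of the code gives $\sum_j(r-|W_j|)\le r\ell/200$, so at least $0.99\ell$ indices are rich. Call $J\subseteq[\ell]$ \emph{eligible} if $|J|\ge0.98\ell$ and all its elements are rich. Define
\[
p(\sigma)=\max_{J\text{ eligible}}\ \Pr_{s\sim\Ub_{[n]}}\big[\pi_{\sigma,j}(s)\notin W_j\text{ for all }j\in J\big].
\]
The maximum is needed because the erasures in a row may depend on its word. To pay for it, we move many starting points along the same word. This is why we use expansion in $\Sym(n)$ rather than in $[n]$.

\begin{claim}\label{clm:words}
At least three quarters of all words $\sigma$ satisfy $p(\sigma)\le2^{-\ell r/(32n)}$.
\end{claim}
\begin{proof}
Let $a=\lceil n/(2r)\rceil$. Then $a\le n/r$, and $a\le n/2$ because $n$ is even. Draw a uniform word $\sigma$, and let $S$ be the set of values of $4a$ independent uniform points of $[n]$. Let $\mathcal E$ be the event that, for some eligible $J$, we have $\pi_{\sigma,j}(S)\cap W_j=\emptyset$ for all $j\in J$. Then $\E_\sigma[p(\sigma)^{4a}]\le\Pr[\mathcal E]$.

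The set $S$ is rarely small:
\[
\Pr[|S|\le a]\le\binom na\Big(\frac an\Big)^{4a}\le\Big(\frac{ea^3}{n^3}\Big)^a\le\Big(\frac an\Big)^a\le\frac1n.
\]
The last step holds because $a\log(n/a)$ is concave in $a$ and is at least $\log n$ at $a=1$ and $a=n/2$.

The law of $S$ is invariant under permutations. So we may replace $S$ by $\rho_0(S)$ in the definition of $\mathcal E$, where $\rho_0\in\Sym(n)$ is uniform and independent. Now condition on $S$ with $|S|\ge a$. The permutations $\rho_j=\pi_{\sigma,j}\circ\rho_0$ form the walk of Lemma~\ref{lem:walk}. For rich $j$, the set $B_j=\{\rho:\rho(S)\cap W_j=\emptyset\}$ has density at most
\[
(1-r/(2n))^a\le e^{-1/4}<0.78.
\]
There are at most $\sum_{i\le0.02\ell}\binom\ell i\le2^{0.15\ell}$ eligible sets. Since $\ell\ge100$,
\[
\Pr[\mathcal E]\le\frac1n+2^{0.15\ell}\cdot0.8^{0.98\ell}\le2\cdot2^{-0.16\ell}\le\frac14\cdot2^{-\ell/8}.
\]
By Markov's inequality, at least three quarters of the words have $p(\sigma)^{4a}\le2^{-\ell/8}$. The claim follows from $a\le n/r$.
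\end{proof}

The actual pointers are only nearly uniform: each value has probability between $1/(2n)$ and $2/n$. A pointer therefore lands in a set of density $p$ with probability at most $\min\{2p,(1+p)/2\}\le p^{1/3}$. To check this inequality, use the first term for $p\le1/3$, and the second term with concavity of $p^{1/3}$ for $p\ge1/3$.

At least $Kn/4$ rows are intact and have a word as in Claim~\ref{clm:words}. In such a row $i$, the rich indices whose lookups contain no erased bit form an eligible set. If $x'$ survives, then $\pi_{\sigma(i),j}(\ptr_i)\notin W_j$ for every $j$ in this set. The pointers are independent, so
\[
\Pr_{\ptr}[x'\text{ survives}]\le\big(2^{-\ell r/(96n)}\big)^{Kn/4}=2^{-K\ell r/384}\le n^{-3r}.
\]
This establishes \eqref{eq:survive} and Lemma~\ref{lem:A}.

\section{Proof of Lemma~\ref{lem:B}}\label{sec:B}

Over a small alphabet, one cell holds too little information to fill a codeword of length $\Theta(\log n)$. We therefore shorten the pointers and spend several probes on the table. One kind of output detects large changes to the table. A second kind uses table entries as addresses, and detects small changes. All estimates below hold once $n$ exceeds an absolute constant.

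Decrease $k$ so that $n\le q^{k-1}<qn$, and set
\[
t=\lfloor(\log_qn)/100\rfloor,\qquad B=q^t,\qquad P=q^{k-t},\qquad n'=\lceil n/t\rceil.
\]
Since $q<n^{0.001}$, we have
\begin{equation}\label{eq:params}
n^{0.009}\le B\le n^{0.01},\qquad n^{0.99}\le P\le n,\qquad 10^6n\log q\le Kn'\ell=O(n\log q).
\end{equation}

\paragraph{The Construction.}
The message is a uniform table $\xb\in[q]^n$, whose cells are partitioned into $n'$ \emph{groups} of size at most $t$. There are $Kn'$ rows. Row $i$ has an independent uniform pointer $\ptr_i\in[P]$, stored in $k-t$ cells. For each row $i$ and each value $s\in[P]$, we make the following random choices independently. They will be fixed once and for all.
\begin{itemize}
\item For each $j\in[\ell]$, choose a uniform group and a uniform Boolean function of its contents.
\item Take $\ell$ complete $q$-ary trees with nodes at depths $0,\dots,t-1$. Label all their nodes by distinct table cells, uniformly at random. The set of at most $\ell B$ labels is the \emph{block} of $(i,s)$. Give each node of depth $t-1$ an independent uniform function $[q]\to\bin$ with exactly $\lfloor q/2\rfloor$ ones.
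\end{itemize}
A tree is evaluated from its root by reading the current node's cell and moving to the corresponding child. At depth $t-1$, we apply the node's function to its cell.

Row $i$ prints $\Enc(\ptr_i)$, followed by the $\ell$ \emph{group bits} and the $\ell$ \emph{tree bits} obtained from the choices for $(i,\ptr_i)$. We also print $\xb$ in binary. Each output bit needs at most $k$ probes. The total length is $M=\Theta(n\log q)$, and $M\le3bKn'\ell$.

The first condition of Definition~\ref{def:res} is immediate. For an erasure set $T$ with $|T|\le\gamma M$, define intact rows and surviving tables as in Section~\ref{sec:A}. Again at least half of the rows are intact, and $L_T$ counts only surviving tables.

\paragraph{Weights.}
A \emph{change} is a triple $(u,a,a')$ with $u\in[n]$ and distinct $a,a'\in[q]$. A node \emph{sees} this change if its label is $u$ and, in case its depth is $t-1$, its function separates $a$ from $a'$. Call a tree bit \emph{usable} if it is unerased and lies in an intact row. Each tree bit has $P$ trees, one per pointer value. The \emph{weight} of a change is
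\[
\frac1P\sum_\nu q^{-\mathrm{depth}(\nu)},
\]
where $\nu$ ranges over the nodes that see it, in all trees of all usable bits. Let $w_T(u)$ be the least weight of a change at $u$.

\begin{claim}\label{clm:random}
The random choices can be fixed so that the following hold for every $T$ with $|T|\le\gamma M$.
\begin{enumerate}
\item[(a)] If $x$ and $x'$ differ in $r\ge n^{0.6}$ groups, then $\Pr_{\ptr}[x'\text{ survives}]\le n^{-3r}$ when the true table is $x$.
\item[(b)] Any two distinct cells lie together in the block of at most $n^{0.03}$ pairs $(i,s)$.
\item[(c)] For $128\le v\le n$, the $v$-th smallest of the numbers $w_T(u)$ is at least $9\log(qv)$.
\end{enumerate}
\end{claim}
\begin{proof}
We show that each property holds with probability $1-o(1)$.

(a) Fix $T,x,x'$, and let $\Lambda=r\ell/(4n')$, so that $n^{-0.4}\le\Lambda\le(\log n)/4$. Consider the pairs $(i,s)$ with row $i$ intact. There are at least $n^{1.98}$ of them. Independently for each pair, all unerased group bits agree on $x$ and $x'$ with probability at most $(1-r/(2n'))^{0.99\ell}\le e^{-\Lambda}$. By McDiarmid's inequality, the fraction of agreeing pairs is at most $e^{-\Lambda}+n^{-0.45}$, except with probability $\exp(-n^{1.08})$. This allows a union bound over the $2^{O(n\log n)}$ triples $T,x,x'$.

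Throughout the range of $\Lambda$, we have $e^{-\Lambda/2}-e^{-\Lambda}\ge\Lambda e^{-\Lambda}/2\ge n^{-0.45}$. So the agreement probabilities of the intact rows, over their pointers, average at most $e^{-\Lambda/2}$. By the AM--GM inequality, their product is at most $e^{-\Lambda Kn'/4}=e^{-K\ell r/16}\le n^{-3r}$.

(b) For two fixed cells, the expected number of such pairs is at most $Kn'P(\ell B/n)^2\le n^{0.03}/2$. Apply Chernoff's bound and a union bound.

(c) Fix a set $V$ of $v\le B$ changes at distinct cells, and an integer $g\ge0$ with $128q^g\le v$. In particular $g<t$. The trees of one tree bit have $Pq^{t-1-g}\ge n/q^g$ nodes at depth $t-1-g$. Each of these nodes sees a change in $V$ with probability at least $v/(2n)$. These events have pairwise nonpositive covariances, since labels within a block are drawn without replacement. So the number of seeing nodes has mean $\mu\ge64$ and variance at most $\mu$. Call the bit \emph{deficient} if this number is below $\mu/2$. By Chebyshev's inequality, this has probability at most $1/16$.

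Different rows are independent. By McDiarmid's inequality, at most $1/8$ of all tree bits are deficient, except with probability $e^{-Kn'/128}$. There are at most $\exp(n^{0.02})$ choices of $V$ and $g$, so we may assume that this holds for all of them.

Now take any $T$. At least $0.495Kn'\ell$ tree bits are usable, so at least $Kn'\ell/4$ are usable and not deficient. For each of these, depth $t-1-g$ adds at least $v/(4n)$ to the total weight of $V$. By \eqref{eq:params}, this depth adds at least $(10^6/16)\log q$ to the average weight in $V$. When $v\ge128$, the number of admissible $g$ is $G=1+\lfloor\log_q(v/128)\rfloor$, and
\[
\log(qv)=\log q+\log(v/128)+7\le9G\log q.
\]
So the average weight in $V$ is at least $(10^6/144)\log(qv)$. Taking the lightest change at each of the $v$ lightest cells, we get the same bound on the $v$-th smallest $w_T(u)$ for $128\le v\le B$. For $v>B$, use the bound at $B$ together with $\log(qB)\ge0.009\log(qv)$.
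\end{proof}

Fix such choices, and fix $T$. At most $(n'B)^r\le n^{2r}$ tables differ from $\xb$ in $r$ groups. By (a), those with $r\ge n^{0.6}$ contribute $o(1)$ to $\E[L_T]$. Every other table differs from $\xb$ in at most $tn^{0.6}\le n^{0.7}$ cells. For these we also use the randomness of $\xb$.

\begin{claim}\label{clm:small}
Let $U\subseteq[n]$ with $1\le|U|\le n^{0.7}$, and let $a,a'\in[q]^U$ differ in every coordinate. Condition on $\xb_U=a$, and obtain $\xb'$ from $\xb$ by writing $a'$ on $U$. Then
\[
\Pr_{\xb,\ptr}[\xb'\text{ survives}]\le\exp(-n^{0.9})+\prod_{u\in U}e^{1-4w_T(u)/9}.
\]
\end{claim}
\begin{proof}
Consider the pairs $(i,s)$ whose block contains exactly one cell $u\in U$, at a node $\nu$ that sees $(u,a_u,a'_u)$ and belongs to a usable bit. Let $Q(\xb)$ be the number of these pairs for which the tree containing $\nu$ evaluates differently on $\xb$ and $\xb'$.

The evaluation reaches $\nu$ with probability $q^{-\mathrm{depth}(\nu)}$. If $\nu$ has depth $t-1$, the two results then differ. Otherwise the two evaluations split at $\nu$ and end at distinct, previously unread cells outside $U$. Their results are then independent bits with mean in $[1/3,1/2]$, and differ with probability at least $4/9$. By (b), at most $|U|^2n^{0.03}\le|U|P$ nodes labeled from $U$ lie in blocks that meet $U$ more than once. Therefore
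\[
\E[Q(\xb)]\ge\frac49P\Big(\sum_{u\in U}w_T(u)-|U|\Big).
\]
By (b) again, one cell outside $U$ can change $Q$ by at most $|U|n^{0.03}$. By McDiarmid's inequality, $Q$ falls $|U|P/2$ below its mean with probability at most $\exp(-P^2/(2n^{1.06}))\le\exp(-n^{0.9})$. Outside this event,
\[
Q(\xb)/P\ge\sum_{u\in U}\big(4w_T(u)/9-1\big).
\]
Finally, fix $\xb$. The table $\xb'$ survives only if no pair $(i,\ptr_i)$ is counted by $Q(\xb)$. As the pointers are independent and uniform, this has probability at most $e^{-Q(\xb)/P}$.
\end{proof}

Sum Claim~\ref{clm:small} over $U$ and over the at most $q^{|U|}$ choices of $a'$, and add $1$ for $\xb$ itself. There are at most $\exp(n^{0.8})$ terms, so
\[
\E[L_T]\le o(1)+\prod_{u\in[n]}\big(1+qe^{1-4w_T(u)/9}\big).
\]
Every factor is at most $4q$. For $v\ge128$, property (c) bounds the factor of the $v$-th lightest cell by $1+eq(qv)^{-4}\le1+v^{-2}$. Hence $\E[L_T]\le1+2(4q)^{127}\le q^{400}$, which proves Lemma~\ref{lem:B}.

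\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

We first reduce the number of cells, then simulate the sampler non-adaptively with the help of a short advice string, and finally fix the advice. In the simulation, one parity bit serves several outputs, each of which can compute the others. This device comes from the protocols of Pudl\'ak, R\"odl, and Sgall \cite{PRS97}.

Let $g$ be the adaptive sampler for $\Db$. We may assume that every output bit makes exactly two probes. Set
\[
m=\lceil N\log^2N\rceil,\quad A=\Big\lceil\frac{8m\log N}{d}\Big\rceil,\quad t=\Big\lfloor\frac{\log N}{2\log A}\Big\rfloor,\quad \mu=\lceil\log^4N\rceil,\quad \kappa=\frac{16N}{\log^2N}.
\]
The assumptions on $d$ give $1\le t\le\log N$ and $\log A=O(\log(N/d))$.

\paragraph{Reducing the Number of Cells.}
Choose a uniformly random map $\psi$ from the cells of $g$ to $[m]$. For $y\in[N]^m$, let $g'(y)$ be the output of $g$ when each cell $u$ holds $y_{\psi(u)}$. View $g$ as one decision tree that evaluates all outputs in turn, reading at most $2N$ distinct cells. A \emph{collision} occurs when a newly read cell has the same image under $\psi$ as an earlier one.

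For fixed $y$, reveal $\psi$ as the cells are read. The expected number of collisions is at most $4N^2/m\le\kappa/4$, so with probability at least $3/4$ there are at most $\kappa$. For fixed $\psi$, consider a leaf that reads $j$ cells and has at most $\kappa$ collisions. It has probability $N^{-j}$ under $g$ and at most $N^{\kappa-j}$ under $g'$. Thus, for every $z$,
\begin{equation}\label{eq:hash}
\Pr_y[g'(y)=z\text{ with at most }\kappa\text{ collisions}]\le N^\kappa\,\Db(z).
\end{equation}

\paragraph{The Simulation.}
Color the $m$ cells independently and uniformly with colors from $[A]$. Split the outputs into \emph{batches} of size $tA^t\mu\le N^{0.6}$, the last possibly smaller. A \emph{type} is a pair $(i,c_{-i})$, where $i\in[t]$ and $c_{-i}$ assigns a color to each index in $[t]\setminus\{i\}$. There are $tA^{t-1}$ types. Give every output a type, using each type at most $A\mu$ times per batch.

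An output of type $(i,c_{-i})$ reads the first-probe cells, under $g'$, of its whole batch. It also reads every cell whose color occurs in $c_{-i}$. With probability $1-o(1)$, all color classes have size at most $2m/A$. The output then reads at most $N^{0.6}+2mt/A\le d$ cells.

On input $y$, call a cell \emph{popular} if it is the second probe of more than $\log^2N$ outputs. The advice lists the popular cells and their contents, using $O(N/\log N)$ bits. This settles every output whose second cell is popular.

Each batch has a \emph{slot} $(c,i)$ for every $c\in[A]^t$ and $i\in[t]$. The slot holds the remaining outputs of type $(i,c_{-i})$ whose second cell has color $c_i$. For fixed $y$ and $\psi$, its size is a sum of independent variables in $[0,\log^2N]$ with mean at most $\mu$. By Chernoff's bound, with probability $1-o(1)$ no slot holds more than $2\mu$ outputs. In that case, write the values of the outputs in each slot in order, padded to $2\mu$ bits. For every batch and every $c$, the advice contains the XOR of the strings of the slots $(c,1),\dots,(c,t)$. The total length of the advice is at most
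\[
\alpha=4N/t+O(N/\log N)=O(N\log(N/d)/\log N).
\]

An output in slot $(c,i)$ knows all second addresses in its batch, so it knows the members of every slot. For $i'\ne i$, it has read both cells probed by each member of slot $(c,i')$. It can therefore cancel those strings from the XOR and recover its own value.

\paragraph{Fixing the Advice.}
For each $y$, the bounds on collisions, color classes, and slots hold together with probability at least $1/2$. Fix $\psi$ and the coloring so that they hold for at least half of all $y$. Among these inputs, some set $\mathcal Y$ of density at least $2^{-\alpha-1}$ in $[N]^m$ shares one advice string. Hard-wiring this string gives a $d$-local $f$ that equals $g'$ on $\mathcal Y$. Let $\Fb=f(\Ub_{[N]}^m)$. By \eqref{eq:hash},
\[
\Pr_y[y\in\mathcal Y\text{ and }g'(y)=z]\le N^\kappa\min\{\Fb(z),\Db(z)\}.
\]
Summing over $z$ shows that the overlap of $\Fb$ and $\Db$ is at least $2^{-\alpha-1}N^{-\kappa}=2^{-O(N\log(N/d)/\log N)}$. This proves Theorem~\ref{thm:limit}.

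\begin{thebibliography}{AGMRS26}
\bibitem[AGMRS26]{AGMRS26} Y.~Alekseev, M.~G\"o\"os, K.~Myasnikov, A.~Riazanov, and D.~Sokolov. Sampling permutations with cell probes is hard. In \emph{STOC}, 2026. arXiv:2512.02724.
\bibitem[BF81]{BF81} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 3, 1981.
\bibitem[BIL12]{BIL12} C.~Beck, R.~Impagliazzo, and S.~Lovett. Large deviation bounds for decision trees and sampling lower bounds for AC$^0$-circuits. In \emph{FOCS}, 2012.
\bibitem[BKMO26]{BKMO26} F.~Byramji, D.~M.~Kane, J.~Morris, and A.~Ostuni. On the advantage of adaptivity for sampling with cell probes. arXiv:2605.12873, 2026.
\bibitem[FLRS23]{FLRS23} Y.~Filmus, I.~Leigh, A.~Riazanov, and D.~Sokolov. Sampling and certifying symmetric functions. In \emph{RANDOM}, 2023. arXiv:2305.04363.
\bibitem[GM07]{GM07} A.~G\'al and P.~B.~Miltersen. The cell probe complexity of succinct data structures. \emph{Theoretical Computer Science}, 379, 2007.
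\bibitem[GS16]{GS16} V.~Guruswami and A.~Smith. Optimal rate code constructions for computationally simple channels. \emph{Journal of the ACM}, 63, 2016. arXiv:1004.4017.
\bibitem[HLW06]{HLW06} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bulletin of the AMS}, 43, 2006.
\bibitem[Kas07]{Kas07} M.~Kassabov. Symmetric groups and expander graphs. \emph{Inventiones Mathematicae}, 170, 2007. arXiv:math/0505624.
\bibitem[LV12]{LV12} S.~Lovett and E.~Viola. Bounded-depth circuits cannot sample good codes. \emph{Computational Complexity}, 21, 2012.
\bibitem[PRS97]{PRS97} P.~Pudl\'ak, V.~R\"odl, and J.~Sgall. Boolean circuits, tensor ranks, and communication complexity. \emph{SIAM Journal on Computing}, 26, 1997.
\bibitem[Vio12]{Vio12} E.~Viola. The complexity of distributions. \emph{SIAM Journal on Computing}, 41, 2012.
\bibitem[Vio20]{Vio20} E.~Viola. Sampling lower bounds: Boolean average-case and permutations. \emph{SIAM Journal on Computing}, 49, 2020.
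\bibitem[Vio23]{Vio23} E.~Viola. New sampling lower bounds via the separator. In \emph{CCC}, 2023.
\bibitem[YZ24]{YZ24} H.~Yu and W.~Zhan. Sampling, flowers and communication. In \emph{ITCS}, 2024.
\end{thebibliography}

\end{document}
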